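\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}

\theoremstyle{definition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{eg}[subsubsection]{Example}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem*{introfrozen}{Theorem \ref{thm:frozen}}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{introepistemic}{Theorem \ref{thm:epistemic}}
\newtheorem*{introreversible}{Theorem \ref{thm:reversible}}

\title{Envy-freeness up to one good under representable matroid constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

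\begin{abstract}
Suppose that goods are to be divided among agents so that each bundle is independent in a given matroid. We show that if the matroid is representable in characteristic zero and the agents share an additive valuation, then an allocation that is envy-free up to one good (EF1) exists for any number of agents. In fact, every leximin allocation is EF1. This settles a case of a problem of Biswas and Barman that was left open by Oki and Schwarcz. We also (i) obtain allocations that are epistemically EF1, and hence proportional up to one good, for agents with arbitrary additive valuations, and (ii) show that for an arbitrary matroid both existence statements follow from the common relaxation of the basis exchange conjectures of Gabow and White.
\end{abstract}

\maketitle

\section{Introduction}

Fair division under a matroid constraint was proposed by Biswas and Barman \cite{BB18,BB19} as a model for restrictions on the bundles that agents may receive. Let $M$ be a matroid on a finite set $E$ of goods. A \textbf{valuation} is a function $w\colon E\to\RR_{\geq0}$, and for $S\subseteq E$ we write
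\[
w(S):=\sum_{e\in S}w(e),\qquad \mu_w(S):=\max_{e\in S}w(e),\qquad w^-(S):=w(S)-\mu_w(S),
\]
with $\mu_w(\emptyset)=0$.

\begin{defn}\label{dfn:ef1}
An \textbf{allocation} to $n$ agents is an ordered partition $(A_1,\ldots,A_n)$ of $E$ into independent sets of $M$, called \textbf{bundles}, which may be empty. If agent $i$ has valuation $w_i$, the allocation is \textbf{envy-free up to one good (EF1)} if
\[
w_i(A_i)\geq w_i^-(A_j)\qquad\textnormal{for all $i$ and $j$}.
\]
\end{defn}

Thus every good must be allocated. The problem of Biswas and Barman asks whether an EF1 allocation exists whenever some allocation does. They gave a positive answer for partition matroids, and for laminar matroids when the valuations are identical. Further cases for base-orderable matroids were treated in \cite{DFS23}.

Beyond these classes, the problem is difficult even for identical valuations. Akrami, Liu, Raj, and V\'egh \cite{ALRV25} solved it for all matroids when the common valuation takes at most three values. For an arbitrary common valuation it is known for regular matroids \cite{BMS24,ALRV25}. Oki and Schwarcz \cite{OS25} recently solved it for two agents and all matroids representable in characteristic zero. They pointed out, following \cite[Remark A.2]{ALRV25}, that their argument does not seem to extend to more agents.

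\medskip
We remove the restriction on the number of agents. More precisely, we
\begin{enumerate}[label=(\roman*)]
\item prove a form of the multiple exchange property in which prescribed elements never move;
\item deduce that every leximin allocation is EF1 when the valuations are identical;
\item obtain a weaker, ``epistemic'' form of EF1 for arbitrary valuations; and
\item reduce the existence statements for an arbitrary matroid to a question about two bases.
\end{enumerate}

Two observations guide the proofs.
\begin{enumerate}[label=(\Alph*)]
\item\label{obs:walk} To balance two bundles $A$ and $B$ with $w(B)<w^-(A)$, one would like to walk from $(A,B)$ to $(B,A)$ by symmetric exchanges and stop where the difference of their values changes sign. This can fail, but only at a step that moves a good of $B$ more valuable than every good of $A$.
\item\label{obs:harmonic} For a representable matroid, the pairs of complementary bases form the support of a harmonic function \cite{OS25}. Harmonicity survives both conditioning on a set of goods staying in $B$ and passing to a connected component of the support. So the goods that obstruct \ref{obs:walk} can be fixed in advance.
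\end{enumerate}

\subsection{Main results}
Say that a matroid of rank $r$ is \textbf{representable in good characteristic} if it is representable over a field whose characteristic is zero or larger than $r$.

\subsubsection*{\textnormal{(i)} Exchanges that fix a prescribed set}

\begin{introfrozen}
Let $A$ and $B$ be disjoint bases of a matroid representable in good characteristic, and let $X\subseteq B$. There is a sequence of symmetric exchanges, none of which moves an element of $X$, that transforms $(A,B)$ into a pair $(A',B')$ with $B'\cap B=X$.
\end{introfrozen}

The existence of the pair $(A',B')$ is the multiple exchange property \cite{Bry73,Gre73,Woo74}. That it can be reached by symmetric exchanges is a theorem of Oki and Schwarcz \cite{OS25}, and our proof follows their method. What we add is the constraint on the intermediate pairs.

\subsubsection*{\textnormal{(ii)} Identical valuations}
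An allocation is \textbf{pairwise balanced} for $w$ if no two of its bundles can be repartitioned into two independent sets whose values are strictly closer together.

\begin{intromain}
Let $M$ be representable in good characteristic, and let any number of agents share a valuation $w$. Then every pairwise balanced allocation is EF1. In particular, an EF1 allocation exists whenever some allocation does.
\end{intromain}

Leximin allocations and allocations of maximum Nash welfare are pairwise balanced. So EF1 can be achieved together with the largest possible value for the poorest agent (Corollary \ref{cor:optimal}).

\subsubsection*{\textnormal{(iii)} Arbitrary valuations}
Following \cite{ABCGL18,CGRSV23}, call an allocation \textbf{epistemically EF1} if, for each agent, the goods outside her bundle can be reallocated into independent sets so that she envies nobody by more than one good (Definition \ref{dfn:acceptable}).

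\begin{introepistemic}
Let $M$ be representable in good characteristic, and let $n$ agents have arbitrary valuations $w_1,\ldots,w_n$. If some allocation exists, then an epistemically EF1 allocation $(A_1,\ldots,A_n)$ exists. It is proportional up to one good, that is,
\[
w_i(A_i)+\mu_{w_i}(E\setminus A_i)\geq w_i(E)/n\qquad\textnormal{for all $i$}.
\]
\end{introepistemic}

\subsubsection*{\textnormal{(iv)} Arbitrary matroids}
Call a matroid \textbf{reversible} if every pair of bases $(A,B)$ can be transformed into $(B,A)$ by symmetric exchanges. Gabow \cite{Gab76} conjectured that this is always possible in $|A\setminus B|$ steps. Reversibility is also a special case of a conjecture of White \cite{Whi80}, and this case is left open by Larson's counterexample to that conjecture \cite{Lar26}.

\begin{introreversible}
Let $M$ be a reversible matroid that has an allocation to $n$ agents. Then it has an EF1 allocation if the valuations are identical, and an epistemically EF1 allocation for arbitrary valuations.
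\end{introreversible}

We do not settle the problem of Biswas and Barman in full. We do not know whether every matroid is reversible, and for distinct valuations we obtain only the epistemic form of EF1.

\subsection*{Organization}
Section \ref{sec:prelim} collects the facts that we need about basis pairs and harmonic functions. Section \ref{sec:exchange} proves the exchange theorem and uses it to balance two bundles. Section \ref{sec:allocations} passes to any number of agents, and Section \ref{sec:reversible} treats reversible matroids.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Oxl11} for the basics of matroids. In \S\ref{subsec:padding} we reduce questions about two bundles to questions about two bases. In \S\ref{subsec:harmonic} we review harmonic functions on subsets.

\subsection{Basis pairs and padding}\label{subsec:padding}
Write $S+e$ for $S\cup\{e\}$ and $S-e$ for $S\setminus\{e\}$. A \textbf{symmetric exchange} replaces a pair of bases $(A,B)$ by $(A-a+b,\,B-b+a)$, where $a\in A\setminus B$ and $b\in B\setminus A$ are such that both new sets are bases. Two bases are \textbf{complementary} if they partition the ground set.

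\begin{defn}\label{dfn:padding}
Let $A$ and $B$ be disjoint independent sets of $M$, and let $w$ be a valuation. Choose bases $A^\circ\supseteq A$ and $B^\circ\supseteq B$, and put
\[
\widetilde A:=A^\circ\times\{1\},\qquad \widetilde B:=B^\circ\times\{2\},\qquad \Omega:=\widetilde A\sqcup\widetilde B.
\]
The \textbf{padded matroid} $N$ on $\Omega$ has as independent sets those sets that project injectively onto an independent set of $M$. We identify $A$ with $A\times\{1\}$ and $B$ with $B\times\{2\}$. The remaining elements of $\Omega$ are \textbf{dummies}, and we give them value $0$.
\end{defn}

\begin{lem}\label{lem:padding}
With notation as in Definition \ref{dfn:padding}, the following hold.
\begin{enumerate}
\item The sets $\widetilde A$ and $\widetilde B$ are complementary bases of $N$. The matroid $N$ has the same rank as $M$ and is representable over every field over which $M$ is.
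\item Deleting the dummies from complementary bases of $N$ gives a partition of $A\cup B$ into two independent sets of $M$. It does not change the values of $w$, $\mu_w$, or $w^-$.
\item If $M$ is reversible, then $(\widetilde A,\widetilde B)$ can be transformed into $(\widetilde B,\widetilde A)$ by symmetric exchanges in $N$.
\end{enumerate}
\end{lem}

\begin{proof}
The matroid $N$ is obtained from the restriction of $M$ to $A^\circ\cup B^\circ$ by replacing each element of $A^\circ\cap B^\circ$ with two parallel copies. This gives (1). Statement (2) holds because dummies have value $0$ and valuations are nonnegative.

For (3), take a sequence of symmetric exchanges from $(A^\circ,B^\circ)$ to $(B^\circ,A^\circ)$ in $M$. It moves only elements of the symmetric difference of $A^\circ$ and $B^\circ$. Each of these has a single copy in $\Omega$, so the sequence lifts to $N$. We finish by exchanging the two copies of each element of $A^\circ\cap B^\circ$.
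\end{proof}

\subsection{Harmonic functions}\label{subsec:harmonic}
Let $\Omega$ be a finite set and $\FF$ a field, and write $\binom{\Omega}{t}$ for the set of $t$-element subsets of $\Omega$. The material in this subsection is standard, and its use for symmetric exchanges is due to \cite{OS25}. We include the short proofs.

\begin{defn}
A function $f\colon\binom{\Omega}{t}\to\FF$ is \textbf{harmonic} if
\[
\sum_{e\in\Omega\setminus T}f(T+e)=0\qquad\textnormal{for every }T\in\tbinom{\Omega}{t-1}.
\]
There is no condition when $t=0$. The \textbf{support graph} of $f$ has as vertices the sets $Y$ with $f(Y)\neq0$, with $Y$ and $Y'$ adjacent when $|Y\setminus Y'|=1$.
\end{defn}

\begin{lem}\label{lem:plucker}
Let $V$ be an $r\times 2r$ matrix over $\FF$ with columns indexed by $\Omega=\{1,\ldots,2r\}$, and write $V_Y$ for the submatrix with columns $Y$. Then the function on $\binom{\Omega}{r}$ given by
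\[
f(Y):=(-1)^{\sum_{y\in Y}y}\,\det V_Y\,\det V_{\Omega\setminus Y}
\]
is harmonic.
\end{lem}

\begin{proof}
Fix $T$ of size $r-1$, and let $V'$ be obtained from $V$ by replacing the columns in $T$ with zero. Consider the square matrix with top block $V$ and bottom block $V'$. Subtracting the bottom block from the top one leaves $r$ rows supported on $r-1$ columns, so the matrix is singular.

Now expand its determinant along the top $r$ rows. The minor $\det V'_{\Omega\setminus Y}$ equals $\det V_{\Omega\setminus Y}$ if $T\subseteq Y$, and vanishes otherwise. Hence the determinant equals $\pm\sum_{Y\supseteq T}f(Y)$.
\end{proof}

\begin{lem}\label{lem:operations}
Let $f\colon\binom{\Omega}{t}\to\FF$ be harmonic.
\begin{enumerate}
\item For $X\subseteq\Omega$ with $|X|\leq t$, the function $Z\mapsto f(X\cup Z)$ on $\binom{\Omega\setminus X}{t-|X|}$ is harmonic.
\item For a connected component $\mathcal C$ of the support graph, the function $f_{\mathcal C}$ that agrees with $f$ on $\mathcal C$ and vanishes elsewhere is harmonic.
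\end{enumerate}
\end{lem}

\begin{proof}
The relations required in (1) are the relations for $f$ indexed by the sets $T$ that contain $X$. For (2), fix $T$. The vertices of the support graph that contain $T$ are pairwise adjacent, so $\mathcal C$ contains all of them or none of them. In either case the relation indexed by $T$ holds for $f_{\mathcal C}$.
\end{proof}

\begin{lem}\label{lem:disjoint}
Let $f\colon\binom{\Omega}{t}\to\FF$ be harmonic, and suppose that $t!\neq0$ in $\FF$. Then for every $Y_0\in\binom{\Omega}{t}$,
\[
\sum_{Y\cap Y_0=\emptyset}f(Y)=(-1)^t f(Y_0).
\]
\end{lem}

\begin{proof}
Let $U\subseteq\Omega$ with $|U|<t$. Each $t$-set containing $U$ has exactly $t-|U|$ subsets of size $t-1$ that contain $U$. Summing the relations indexed by all $T\supseteq U$ therefore gives
\[
(t-|U|)\sum_{Y\supseteq U}f(Y)=0,
\]
and hence $\sum_{Y\supseteq U}f(Y)=0$. By inclusion--exclusion,
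\[
\sum_{Y\cap Y_0=\emptyset}f(Y)=\sum_{U\subseteq Y_0}(-1)^{|U|}\sum_{Y\supseteq U}f(Y),
\]
and only the term $U=Y_0$ survives.
\end{proof}

\begin{rem}\label{rem:characteristic}
The hypothesis on $\FF$ is needed. Let $|\Omega|=6$, let $S\subseteq\Omega$ have size $4$, and let $f$ be the indicator function of the $3$-subsets of $S$, with values in $\FF_2$. Every $2$-subset of $\Omega$ lies in zero or two of these sets, so $f$ is harmonic. However, no two sets in its support are disjoint. Lemma \ref{lem:disjoint} is the only place where we use the characteristic.
\end{rem}

\section{Exchanges that fix a prescribed set}\label{sec:exchange}

In \S\ref{subsec:frozen} we prove the exchange theorem. In \S\ref{subsec:balance} we apply it to a pair of bundles that violates EF1.

\subsection{The exchange theorem}\label{subsec:frozen}

\begin{thm}\label{thm:frozen}
Let $A$ and $B$ be disjoint bases of a matroid representable in good characteristic, and let $X\subseteq B$. There are pairs of bases
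\[
(A,B)=(A_0,B_0),\ (A_1,B_1),\ \ldots,\ (A_\ell,B_\ell),
\]
each obtained from the previous one by a symmetric exchange, such that $X\subseteq B_s$ for all $s$ and $B_\ell\cap B=X$.
\end{thm}

\begin{proof}
Let $r$ be the rank, and put $\Omega=A\cup B$. Represent the restriction to $\Omega$ by an $r\times2r$ matrix over a field in which $r!\neq0$. Let $f$ be the harmonic function of Lemma \ref{lem:plucker}. Then $f(Y)\neq0$ if and only if $Y$ and $\Omega\setminus Y$ are both bases.

Put $t=r-|X|$ and $Z_0=B\setminus X$. By Lemma \ref{lem:operations}(1), the function $g(Z):=f(X\cup Z)$ on $\binom{\Omega\setminus X}{t}$ is harmonic, and $g(Z_0)=f(B)\neq0$. Let $\mathcal C$ be the component of $Z_0$ in the support graph of $g$. By Lemma \ref{lem:operations}(2) and Lemma \ref{lem:disjoint},
\[
\sum_{Z\cap Z_0=\emptyset}g_{\mathcal C}(Z)=(-1)^t g(Z_0)\neq0.
\]
Hence there is a path $Z_0,Z_1,\ldots,Z_\ell$ in $\mathcal C$ with $Z_\ell\cap Z_0=\emptyset$. The sets $B_s:=X\cup Z_s$ and $A_s:=\Omega\setminus B_s$ have the required properties.
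\end{proof}

\subsection{Balancing two bundles}\label{subsec:balance}

\begin{prop}\label{prop:balance}
Let $M$ be representable in good characteristic, and let $w$ be a valuation. Suppose that $A$ and $B$ are disjoint independent sets with $w(B)<w^-(A)$. Then $A\cup B$ has a partition into independent sets $A'$ and $B'$ with
\[
|w(A')-w(B')|\ \leq\ \mu_w(A)\ <\ w(A)-w(B).
\]
\end{prop}

\begin{proof}
The second inequality restates the hypothesis. By Lemma \ref{lem:padding}(1) and (2), we may assume that $A$ and $B$ are complementary bases. Put
\[
m:=\mu_w(A)\qquad\textnormal{and}\qquad X:=\{e\in B\mid w(e)>m\}.
\]
Let $(A_s,B_s)_{0\leq s\leq\ell}$ be the sequence given by Theorem \ref{thm:frozen}, and write $\delta_s:=w(A_s)-w(B_s)$. Then $\delta_0>m$.

We first show that $\delta_\ell<0$. We have $B_\ell=X\cup Y$ for some $Y\subseteq A$, and $|A\setminus Y|=|X|$ because $|B_\ell|=|A|$. Therefore
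\[
w(X)\geq m|X|\geq w(A\setminus Y),
\]
so $w(B_\ell)\geq w(A)$. The total value of the two bases does not change along the sequence, so $\delta_\ell\leq-\delta_0<0$.

No exchange moves an element of $X$, and every other element has value between $0$ and $m$. Hence $|\delta_s-\delta_{s-1}|\leq2m$ for all $s$. Let $s$ be the first index with $\delta_s\leq m$. Then $s\geq1$ and
\[
\delta_s\geq\delta_{s-1}-2m>-m,
\]
so we may take $(A',B')=(A_s,B_s)$.
\end{proof}

\begin{eg}[Relation to \ref{obs:walk}]\label{eg:walk}
A walk from $(A,B)$ to $(B,A)$ that is allowed to move $X$ need not meet any better balanced pair. Consider the uniform matroid of rank $4$ on $8$ goods, and record each bundle by the values of its goods. The sequence
\[
1111\,|\,2000,\quad 2111\,|\,1000,\quad 2110\,|\,1100,\quad 1100\,|\,2110,\quad 1000\,|\,2111,\quad 2000\,|\,1111
\]
consists of symmetric exchanges and begins at a pair that violates EF1. The differences of the values are $2,4,2,-2,-4,-2$.
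\end{eg}

\section{Allocations to any number of agents}\label{sec:allocations}

In \S\ref{subsec:identical} we treat identical valuations. In \S\ref{subsec:arbitrary} we use that case as a subroutine for arbitrary valuations.

\subsection{Identical valuations}\label{subsec:identical}

\begin{defn}\label{dfn:balanced}
An allocation $(A_1,\ldots,A_n)$ is \textbf{pairwise balanced} for $w$ if there are no indices $i\neq j$ and no partition of $A_i\cup A_j$ into independent sets $A'$ and $B'$ such that
\[
|w(A')-w(B')|<|w(A_i)-w(A_j)|.
\]
\end{defn}

\begin{thm}\label{thm:main}
Let $M$ be representable in good characteristic, and let $n$ agents share a valuation $w$. Then every pairwise balanced allocation is EF1. In particular, an EF1 allocation exists whenever some allocation does.
\end{thm}

\begin{proof}
If an allocation is not EF1, then $w(A_j)<w^-(A_i)$ for some $i$ and $j$, and necessarily $i\neq j$. Proposition \ref{prop:balance} applied to $A_i$ and $A_j$ shows that the allocation is not pairwise balanced.

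For the second statement, a repartition as in Definition \ref{dfn:balanced} preserves the sum of the two values, so it strictly decreases $\sum_i w(A_i)^2$. An allocation that minimizes this sum is therefore pairwise balanced.
\end{proof}

\begin{cor}\label{cor:optimal}
In the setting of Theorem \ref{thm:main}, an allocation is EF1 if it is of any of the following kinds.
\begin{enumerate}
\item It is leximin: it maximizes the smallest value of a bundle, then the second smallest, and so on.
\item It minimizes the largest value of a bundle, then the second largest, and so on.
\item It has maximum Nash welfare: it maximizes the number of bundles of positive value, and then the product of the positive values.
\end{enumerate}
\end{cor}

\begin{proof}
A repartition as in Definition \ref{dfn:balanced} replaces two values $b<a$ by two values that lie strictly between them and have the same sum. This strictly improves the objectives in (1) and (2). For (3), it increases the number of positive values if $b=0$, and it increases their product if $b>0$. So allocations of all three kinds are pairwise balanced.
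\end{proof}

\begin{cor}\label{cor:onemore}
Let $M$ be representable in good characteristic, and suppose that all agents but one share a valuation $w$. Then an EF1 allocation exists whenever some allocation does.
\end{cor}

\begin{proof}
Take an allocation that is EF1 when all agents have valuation $w$. This property does not depend on the order of the bundles. Give the exceptional agent a bundle that she values most, and assign the others arbitrarily.
\end{proof}

\begin{eg}
The generic $d$-dimensional rigidity matroid of a graph is representable over $\RR$. Suppose that the edges of a graph can be partitioned into $n$ spanning subgraphs that are minimally rigid in $\RR^d$. Then for any nonnegative edge weights there is such a partition in which no subgraph, after deletion of its heaviest edge, is heavier than any other subgraph.
\end{eg}

\subsection{Arbitrary valuations}\label{subsec:arbitrary}
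Now let $n$ agents have valuations $w_1,\ldots,w_n$.

\begin{defn}\label{dfn:acceptable}
A set $S\subseteq E$ is \textbf{acceptable} to agent $i$ if it is one of the bundles of some allocation $(S_1,\ldots,S_n)$ such that $w_i(S)\geq w_i^-(S_j)$ for all $j$. An allocation $(A_1,\ldots,A_n)$ is \textbf{epistemically EF1} if $A_i$ is acceptable to agent $i$ for every $i$.
\end{defn}

\begin{thm}\label{thm:epistemic}
Let $M$ be representable in good characteristic. If some allocation to $n$ agents exists, then an epistemically EF1 allocation $(A_1,\ldots,A_n)$ exists. It satisfies
\[
w_i(A_i)+\mu_{w_i}(E\setminus A_i)\geq w_i(E)/n\qquad\textnormal{for all $i$}.
\]
\end{thm}

The theorem follows from the next proposition, which holds for every matroid. Its proof is the lone divider method \cite{Kuh67,AS22}, in the form that Akrami and Rathi \cite{AR25} used for epistemic fairness without constraints. A \textbf{$w$-fair $k$-partition} of $R\subseteq E$ is a partition of $R$ into $k$ independent sets $D_1,\ldots,D_k$ with $w(D_a)\geq w^-(D_b)$ for all $a$ and $b$.

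\begin{prop}\label{prop:divider}
Suppose that for every agent $i$ and every $k\geq1$, each union of $k$ independent sets of $M$ has a $w_i$-fair $k$-partition. If some allocation to the $n$ agents exists, then an epistemically EF1 allocation exists.
\end{prop}

\begin{proof}
We serve the agents in rounds and maintain the following conditions.
\begin{enumerate}[label=(\alph*)]
\item The agents already served hold disjoint independent sets, each acceptable to its holder.
\item If $k$ agents are waiting, then the set $R$ of unallocated goods is a union of $k$ independent sets.
\item No bundle already given out is acceptable to a waiting agent.
\end{enumerate}
These conditions hold at the start. When no agent is waiting, (a) and (b) give the desired allocation.

Suppose that $k\geq1$ agents are waiting, and let $i$ be one of them. Choose a $w_i$-fair $k$-partition $D_1,\ldots,D_k$ of $R$. We claim that every $D_a$ is acceptable to $i$. The $D_a$ together with the bundles already given out form an allocation. Let $\theta$ be the maximum of $w_i^-$ over its $n$ bundles. Any of these bundles with value at least $\theta$ under $w_i$ is acceptable to $i$. If the maximum were attained at a bundle $C$ already given out, then $w_i(C)\geq w_i^-(C)=\theta$, contradicting (c). So it is attained at some $D_b$, and then $w_i(D_a)\geq\theta$ for all $a$. This proves the claim.

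For $J\subseteq\{1,\ldots,k\}$, let $\Gamma(J)$ be the set of waiting agents to whom some $D_a$ with $a\in J$ is acceptable. Choose an inclusion-minimal nonempty $J$ with $|\Gamma(J)|\leq|J|$. It exists because the full index set satisfies this inequality. Every nonempty proper subset $J'$ of $J$ has $|\Gamma(J')|>|J'|$. We also have $|\Gamma(J)|\geq|J|$. For $|J|=1$ this follows from the claim, and otherwise it follows by taking $J'$ of size $|J|-1$.

By Hall's theorem, the bundles $D_a$ with $a\in J$ can be matched bijectively to the agents in $\Gamma(J)$ so that each of these agents receives an acceptable bundle. Serve them accordingly. Conditions (a) and (b) persist, and (c) persists by the definition of $\Gamma(J)$. Since $J$ is nonempty, the process terminates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:epistemic}]
Every restriction of $M$ is representable in good characteristic. Hence Theorem \ref{thm:main} verifies the hypothesis of Proposition \ref{prop:divider}, and an epistemically EF1 allocation $(A_1,\ldots,A_n)$ exists.

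Fix $i$, and let $(S_1,\ldots,S_n)$ be an allocation witnessing that $A_i$ is acceptable to $i$. Some $S_j$ has $w_i(S_j)\geq w_i(E)/n$. If $S_j=A_i$, we are done. Otherwise $S_j\subseteq E\setminus A_i$, and
\[
w_i(A_i)\geq w_i(S_j)-\mu_{w_i}(S_j)\geq w_i(E)/n-\mu_{w_i}(E\setminus A_i).\qedhere
\]
\end{proof}

\section{Reversible matroids}\label{sec:reversible}

Example \ref{eg:walk} shows that a reversal of two bases need not improve their balance. In this section we show that it always improves a different quantity, the larger of the two values of $w^-$. This does not recover Corollary \ref{cor:optimal}, but it suffices for existence and does not use a representation.

\subsection{Lowering the largest value of $w^-$}

\begin{lem}\label{lem:lower}
Let $M$ be reversible, and let $w$ be a valuation. Suppose that $A$ and $B$ are disjoint independent sets with $w(B)<w^-(A)$. Then $A\cup B$ has a partition into independent sets $A'$ and $B'$ with
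\[
w^-(A')<w^-(A)\qquad\textnormal{and}\qquad w^-(B')<w^-(A).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:padding}, we may assume that $A$ and $B$ are complementary bases of a matroid on a set $\Omega$, and that there is a sequence of symmetric exchanges $(A_s,B_s)_{0\leq s\leq\ell}$ from $(A,B)$ to $(B,A)$. Put $\theta:=w^-(A)$ and $\mu:=\mu_w$. The hypothesis gives
\begin{equation}\label{eq:total}
w(\Omega)=\theta+\mu(A)+w(B)<2\theta+\mu(\Omega).
\end{equation}

We have $w^-(A_0)=\theta$ and $w^-(A_\ell)\leq w(B)<\theta$. Let $s\geq1$ be the first index with $w^-(A_s)<\theta$. It suffices to show that $w^-(B_s)<\theta$, so suppose that $w^-(B_s)\geq\theta$.

Write $A_s=A_{s-1}-a+b$ and $B_s=B_{s-1}-b+a$. Then $A_{s-1}\cap B_s=\{a\}$ and $A_{s-1}\cup B_s=\Omega-b$. Both $A_{s-1}$ and $B_s$ have $w^-$ at least $\theta$, so
\begin{align*}
w(\Omega)&=w(A_{s-1})+w(B_s)-w(a)+w(b)\\
&\geq2\theta+\mu(A_{s-1})+\mu(B_s)-w(a)+w(b).
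\end{align*}
Both $\mu(A_{s-1})$ and $\mu(B_s)$ are at least $w(a)$. Therefore
\[
w(\Omega)\geq2\theta+\max\{\mu(A_{s-1}),\mu(B_s)\}+w(b)\geq2\theta+\mu(\Omega),
\]
which contradicts \eqref{eq:total}.
\end{proof}

\subsection{Existence of fair allocations}

\begin{thm}\label{thm:reversible}
Let $M$ be a reversible matroid that has an allocation to $n$ agents. Then it has an EF1 allocation if the valuations are identical, and an epistemically EF1 allocation for arbitrary valuations.
\end{thm}

\begin{proof}
Let $w$ be a valuation, and let $R\subseteq E$ be a union of $k$ independent sets. We show that $R$ has a $w$-fair $k$-partition. The first statement is then the case $R=E$ and $k=n$, and the second follows from Proposition \ref{prop:divider}.

Among the partitions of $R$ into independent sets $D_1,\ldots,D_k$, choose one that minimizes
\[
\theta:=\max_a w^-(D_a),
\]
and subject to this, the number of indices at which the maximum is attained. Suppose that it is not $w$-fair. Then there are indices $a$ and $b$ with $w(D_b)<\theta=w^-(D_a)$, and $a\neq b$. By Lemma \ref{lem:lower}, we can repartition $D_a\cup D_b$ into two independent sets on which $w^-$ is less than $\theta$. This decreases either $\theta$ or the number of indices attaining it, a contradiction.
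\end{proof}

\begin{rem}
Oki and Schwarcz \cite{OS25} proved that matroids representable in characteristic zero are reversible. Together with their theorem, Theorem \ref{thm:reversible} gives a second proof of the existence statements of Section \ref{sec:allocations} in characteristic zero. It also shows that any counterexample to the problem of Biswas and Barman with identical valuations would contain two bases that cannot be interchanged by symmetric exchanges.
\end{rem}

\end{document}
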